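\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hex}{Hex}

\begin{document}

\title{On the Two-Thirds Conjecture for Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points of a finite planar set are adjacent in its visibility graph when no third point of the set lies between them. Payne, P\'or, Valtr and Wood conjectured that a visibility graph with minimum degree $\delta$ has vertex-connectivity at least $\frac{2\delta+1}{3}$, a value that is attained for infinitely many $\delta$.

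We prove the conjecture, in this exact form, for all sufficiently large $\delta$. For cuts whose two sides are separated by a line we prove it for every $\delta$.

We also show that every nearly extremal example is algebraic: if the connectivity is at most $(\frac23+o(1))\delta$, then all but $o(\delta)$ vertices lie on one cubic curve. None of these results restricts the number of collinear points.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{visibility graph} $G$ of a finite set $P$ in the plane joins two points of $P$ whenever the open segment between them avoids $P$. For work on its cliques and colourings see \cite{KPW,Bonnet}. This paper concerns the relation between its vertex-connectivity $\kappa$ and its minimum degree $\delta$.

Payne, P\'or, Valtr and Wood \cite{PPVW} proved that $\kappa\geq\frac\delta2+1$ unless $P$ is collinear, and that $\kappa\geq\frac{2\delta+1}{3}$ if no five points are collinear. They conjectured that the second bound always holds; the problem also appears in the survey \cite{GG}. A construction on an elliptic curve, due to Alperin, Buhler, Chalcraft and Rosenberg and described in \cite{PPVW}, attains this bound for infinitely many $\delta$.

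Our main result is that the conjecture is true for all sufficiently large $\delta$ (Theorem~\ref{main}). We do not compute the threshold, and for small $\delta$ we prove the bound only for cuts whose sides are separated by a line (Theorem~\ref{separable}). The proof determines the structure of all nearly extremal graphs: almost all their vertices lie on a cubic curve (Theorem~\ref{stability}).

Green and Tao \cite{GT} found cubic curves in sets with few ordinary lines, by locating triangular grids and applying Chasles' theorem. Keller and Pinchasi \cite{KP} used that method for an exactly extremal piercing problem in general position; see also \cite{ES}. We use it too, but here it yields only grids of bounded size. Theorem~\ref{cubic} extends such a grid through all scales.

Throughout, $\{A,B,C\}$ is a partition of $V(G)$ in which $C$ separates $A$ from $B$, and $n:=|A|\leq|B|$. Points of $A$ are \emph{red}, points of $B$ are \emph{blue}, and points of $C$ are \emph{blockers}. Each open red--blue segment $ab$ contains a blocker, and we fix one, $p(a,b)$. A line containing both colours is an \emph{$AB$-line}. Put
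\[\sigma:=n+|C|-1-\delta.\]
Each red point fails to see at most $\sigma$ other points of $A\cup C$. The inequality $|C|\geq\frac{2\delta+1}{3}$ is equivalent to
\begin{equation}\label{goal}
|C|\geq 2n-2\sigma-1.
\end{equation}

\begin{observation}\label{slack}
Every line has at most $\sigma+3$ red points, and every $AB$-line has at most $\sigma+1$. At most $n\sigma$ pairs of red points lie on a common $AB$-line.
\end{observation}

\begin{proof}
On a line with $r$ red points, each fails to see at least $r-3$ points of $A\cup C$, plus one for each blocker on the line. If an $AB$-line has just one blocker, then its outermost red point misses $r-1$ points. So on an $AB$-line some red point misses at least $r-1$ points, and the total number missed is at least $(r-1)^2\geq\binom r2$.
\end{proof}

We use two results from \cite{PPVW}. There, $n$ red and $n$ blue points are shown to span $n+1$ non-crossing red--blue segments if they are not collinear, and $2n-1$ if no $AB$-line has more than three of them. If $\delta>|C|$ then $\sigma+1<n$, so $A$ is not contained in an $AB$-line. Hence:

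\begin{theorem}[\cite{PPVW}]\label{old}
If $\delta>|C|$ then $|C|\geq n+1$. If no four points of $A\cup B$ are collinear then $|C|\geq2n-1$.
\end{theorem}

Section~\ref{sec:key} finds two blockers for each red point, apart from a loss on the sides of the convex hull, and Section~\ref{sec:heavy} bounds this loss. Section~\ref{sec:cubic} develops the tools concerning cubics. The cases $\sigma=o(n)$ and $\sigma=\Omega(n)$ are treated in Sections~\ref{sec:few} and~\ref{sec:many}.

\section{A Key Lemma}\label{sec:key}

For $K\subseteq A\cup B$, let $\nu(K)$ be the number of blockers in $\conv K$, and let the \emph{weight} $\wt(K)$ be the size of the smaller colour class of $K$. Call $K$ \emph{balanced} if the classes have equal size. The \emph{sides} of $K$ are the lines through the edges of $\conv K$. The \emph{fan} from a point $q$ to $K$ consists of the segments from $q$ to the points of $K$ of the other colour.

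\begin{observation}\label{fans}
Let $X$ and $Y$ have opposite colours, with $X$ on a line and $Y$ strictly on one side of it.
\begin{enumerate}
\item If $X'$ is an interval of $X$, then $\conv(X\cup Y)\setminus\conv(X'\cup Y)$ contains $|X\setminus X'|$ disjoint open red--blue segments.
\item If $Y$ lies on a line missing $\conv X$, then there are $|X|+|Y|-1$ disjoint open segments between $X$ and $Y$.
\end{enumerate}
\end{observation}

For (1), draw the outer tangent to $Y$ from each end of $X'$, and join the point of tangency to the points of $X$ beyond that end. We call these the \emph{outer fans}. For (2), triangulate the quadrilateral.

\begin{lemma}\label{key}
Let $K\subseteq A\cup B$ be non-collinear, let $K_1\subseteq K$ be balanced, and let $M$ be a shortest perfect red--blue matching of $K_1$. Let $O$ be empty, or the convex hull of a subset of $K$, or a star with vertices in $K$. Suppose that no edge of $M$ meets $O$.

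Then each component $s$ of $\bigcup M$ is a segment with ends of opposite colours, containing the same number $m(s)$ of red and of blue points of $K_1$. The number of blockers in $\conv K\setminus O$ is at least
\[|K_1|-\sum_{s\subseteq\partial\conv K}\bigl(m(s)-\tfrac12\bigr)\ \geq\ |K_1|-\sum_{l\text{ a side of }K}\wt(K_1\cap l).\]
\end{lemma}

\begin{proof}
If edges $ab$ and $a'b'$ of $M$ share a point, then by minimality and the triangle inequality that point also lies on $ab'$ and $a'b$. So the edges are collinear and point in the same direction. This gives the description of the components.

Triangulate $\conv K$, using its corners, the vertices of $O$ and the ends of the components, so that the components and the edges of $O$ are edges. Each component $s$ contains a blocker. It is an edge of two triangles, or of one if it is on the boundary, and no triangle has two components as edges. In each such triangle take the fan from the third vertex to $K_1\cap s$. Whatever the colour of that vertex, the fan has $m(s)-1$ segments inside the triangle and one along its boundary. The last is counted at most twice in all. All these open segments avoid $O$, and distinct ones are disjoint. So $s$ contributes $1$, plus $m(s)-\frac12$ for each of its triangles.
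\end{proof}

\begin{theorem}\label{separable}
If a line strictly separates $A$ from $B$, then $|C|\geq\frac{2\delta+1}{3}$.
\end{theorem}

\begin{proof}
Let $K=K_1$ consist of $A$ and $n$ blue points. If $K$ is collinear then $n\leq\sigma+1$ and \eqref{goal} holds. Otherwise apply Lemma~\ref{key}. Every component crosses the separating line, so at most two lie on the boundary. Each has $m(s)\leq\sigma+1$, and \eqref{goal} follows.
\end{proof}

\section{Heavy Lines}\label{sec:heavy}

From now on we consider a sequence of graphs and cuts with $\delta\to\infty$ and $|C|\leq(\frac23+o(1))\delta$. We pass to subsequences freely, so that any given quantity of order $O(n)$ is either $o(n)$ or $\Omega(n)$. Write $x\lesssim y$ for $x\leq y+o(n)$, and $x\approx y$ for $x-y=o(n)$. By Theorem~\ref{old} and the definition of $\sigma$, we have $n\to\infty$ and
\begin{equation}\label{near}
n<|C|\lesssim2n-2\sigma.
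\end{equation}
A set is \emph{large} if it has $\Omega(n)$ points. \emph{Almost all} means all but $o(n)$ points, or all but $o(n^2)$ pairs. A line $l$ is \emph{heavy} in $K$ if $\wt(K\cap l)=\Omega(n)$.

We need the theorem of Solymosi and Tardos \cite{SoT} that, for $k\geq3$ and a set $U$ of $N$ numbers, $O(N^6/k^5)$ M\"obius transformations map $k$ points of $U$ into $U$.

\begin{lemma}\label{three}
Three heavy lines of $K$, one of which supports $K$, are concurrent or parallel.
\end{lemma}

\begin{proof}
Suppose that $l_1,l_2,l_3$ are not, and that $l_3$ supports $K$. Choose red sets $R_i$ and blue sets $B_i$ of size $\Theta(n)$ on $l_i$, avoiding the intersection points. Let $o:=l_1\cap l_3$, and call a line \emph{poor} if it has fewer than $\varepsilon n$ blockers.

Suppose that for a quarter of the pairs $(a,b)\in R_1\times B_2$, the line from $o$ to $p(a,b)$ is poor. For each such pair and each $b'\in B_3$, project from $p=p(a,b)$ and then from $q=p(a,b')$. This gives a map $\phi_{p,q}\colon l_2\to l_1\to l_3$ sending $b$ to $b'$. There are $\Omega(n^3)$ triples $(b,a,b')$ and $O(n^2)$ pairs $(p,q)$. So $\Omega(n^2)$ pairs give maps sending $\Omega(n)$ points of $B_2$ into $B_3$, with constants independent of $\varepsilon$. Given such a map $\phi$, the point $p$ is on the line through $o$ and $\phi^{-1}(o)$, and $p$ determines $q$. Thus there are $\Omega(n/\varepsilon)$ distinct maps, contradicting \cite{SoT} when $\varepsilon$ is small.

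The same holds for $l_2\cap l_3$, using $R_3$. So for half of the pairs, $p(a,b)$ lies on one of $O(1)$ lines through $l_1\cap l_3$ and on one of $O(1)$ lines through $l_2\cap l_3$. It is not on $l_3$. Hence $O(1)$ blockers serve $\Omega(n^2)$ pairs, which is impossible.
\end{proof}

The next proof adapts the weighting used for blocking points in convex position \cite{DPT,Mat}.

\begin{lemma}\label{hull}
If $K$ is non-collinear and $|K|=O(n)$, then the sides of $K$ other than the two heaviest have total weight $o(n)$.
\end{lemma}

\begin{proof}
Three sides of a convex polygon are neither concurrent nor parallel. So by Lemma~\ref{three}, these sides have weight at most some $s=o(n)$. If the lemma fails, choose pairwise non-adjacent ones of total weight $N=\Omega(n)$. On each choose as many points of each colour as its weight. Number the chosen points $a_1,\dots,a_N$ and $b_1,\dots,b_N$ cyclically, side by side. For $s\leq t\leq N/2$, consider the chords $a_ib_{i+t}$. Such a chord cuts off fewer than $6t$ chosen points, so a blocker on it lies on at most $6t$ chords. Thus $|C|\geq\sum_t N/(6t)$, contradicting \eqref{near}.
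\end{proof}

\section{Cubic Curves}\label{sec:cubic}

In this section we assume $|V(G)|=O(n)$. Cubics may be reducible, but have no repeated component. A vertex on a cubic $\Gamma$ is \emph{rich} if it lies on $n^{0.9}$ lines that meet $\Gamma$ in exactly three points, all of them vertices. Call $\Gamma$ \emph{concurrent} if it consists of three concurrent or parallel lines. If $\Gamma$ consists of a line and an irreducible conic, then \emph{the pole} is the pole of the line with respect to the conic.

The following proof counts incidences with translates of a convex curve, as in \cite{ENR}.

\begin{lemma}\label{rigid}
Suppose that $\Gamma$ is not concurrent. Every vertex $z$, other than the pole, that lies on $\Omega(n)$ lines through two other rich points is rich.
\end{lemma}

\begin{proof}
This is clear if $z\in\Gamma$. Otherwise take projective coordinates in which the lines through $z$ are vertical and $\Gamma$ is $y^3+f(x)y+g(x)=0$, with $\deg f\leq2$ and $\deg g\leq3$. Cut the real non-singular part of $\Gamma$ into $O(1)$ arcs, and on each choose a primitive $u$ of $dx/(3y^2+f)$. By Abel's theorem, the sum of $u$ over the three points of a line is locally constant, so it takes $O(1)$ values.

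Over an interval with three real branches $y_1,y_2,y_3$ we have
\[du_2/du_1=-(y_1-y_3)/(y_2-y_3).\]
Suppose that this is constant. Since $y_1+y_2+y_3=0$, all branches are multiples of one function $h$. So $f=ch^2$ and $g=c'h^3$ with $c\neq0$. If $c'\neq0$ then $h$ is a polynomial of degree at most one, and $\Gamma$ is concurrent. If $c'=0$ then $\Gamma$ is $y(y^2+f)=0$, so $\Gamma$ is concurrent or $z$ is the pole.

The slope is therefore a non-constant algebraic function of bounded degree, and the points $(u_1,u_2)$ trace $O(1)$ strictly convex arcs. One arc contains $\Omega(n)$ pairs of rich points. There are sets $U,W$ of $O(n)$ reals such that, for every rich point, $u+s\in W$ for $\Omega(n^{0.9})$ values $s\in U$. So the translates of the arc by $U\times U$ have $\Omega(n^{2.8})$ incidences with $W\times W$. The Szemer\'edi--Trotter bound for such translates \cite{PS} is $O(n^{8/3})$, a contradiction.
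\end{proof}

A \emph{separated pair} $(X,Y)$ consists of a large red set and a large blue set, separated by a line, such that almost all pairs in $X\times Y$ are \emph{ordinary}: their line has no third point of $X\cup Y$. A set $S$ \emph{covers} it if $p(a,b)\in S$ for almost all pairs. It is \emph{tight} if it has a cover with $|S|\lesssim|X|+|Y|$.

Given $S$, an \emph{edge} is an ordinary pair $e=(a,b)$ with $p(e)\in S$; we identify it with its line. The \emph{partners} of $p$ are the ends of the edges with $p(e)=p$. Take the separating line vertical, with $X$ on the left. Let $X^+(e)$ be the set of points of $X$ strictly above $e$, let $k(e)$ be its size, and let $j(e)$ be the number of points of $Y$ strictly above $e$. We say that $e$ occupies the \emph{cell} in row $k(e)$ and column $j(e)$.

If $e$ is above $f$ throughout the left half-plane, then $X^+(f)$ contains $X^+(e)$ and the red end of $e$. The same holds on the right for $Y$. Two lines are comparable in at least one of the half-planes. Hence distinct edges occupy distinct cells, and within a column the sets $X^+(e)$ are nested.

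\begin{lemma}\label{weights}
Let $(X,Y)$ be a separated pair.
\begin{enumerate}
\item Every cover has $|S|\gtrsim|X|+|Y|$. Hence a line that cuts a tight pair into two separated pairs cuts it into two tight pairs.
\item If $|X|=|Y|=N$ and $|S|\approx2N$, then almost every edge $e$ is \emph{upper} or \emph{lower}, meaning that almost all points above $e$, or almost all points below $e$, are partners of $p(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ occupy $(k,j)$, and let $\mu(e)$ be the number of edges with blocker $p(e)$. These edges have distinct ends, and each other than $e$ has one end on each side of $e$. So
\begin{equation}\label{mult}
\mu(e)\leq\lambda(e):=1+\min\{k,|Y|-1-j\}+\min\{|X|-1-k,j\}.
\end{equation}
Here $\lambda(e)$ is the number of cells with coordinate sum $k+j$. Almost all cells are occupied, so
\[|S|\geq\sum_e1/\mu(e)\geq\sum_e1/\lambda(e)\approx|X|+|Y|.\]
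In case (2) it follows that $\mu(e)\approx\lambda(e)$ for almost all $e$, so both minima in \eqref{mult} are almost attained. Such an edge is upper if $k+j<N$, and lower otherwise.
\end{proof}

In case (2), call a blocker \emph{split} if it has $\Omega(n)$ upper edges, $\Omega(n)$ lower edges and $\Omega(n)$ non-partners in $X\cup Y$. The pair is \emph{unsplit} if only $o(n)$ blockers are split, whatever the implied constants. Two points of the same colour are \emph{stabbing} if their line meets the convex hull of the other colour class.

\begin{lemma}\label{unsplit}
Let $(X,Y)$ be tight with $|X|=|Y|=N$.
\begin{enumerate}
\item If there are $o(n^2)$ stabbing pairs, then $(X,Y)$ is unsplit.
\item If a line $g$ has $\approx N/4$ points of each colour above it, then these points, trimmed to equal numbers, form an unsplit pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ have an upper edge $e=ab$ and a lower edge $f=a'b'$. Almost all its non-partners lie in the wedge below $e$ and above $f$. By symmetry assume that this wedge opens to the left. Then almost all blue non-partners lie in the triangle $paa'$, and each of these forms a stabbing pair with $b$. Varying $e$ proves (1).

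If (2) fails, choose such $p,e,f$ for the smaller pair, with $p$ split and with $e,f$ each upper or lower for $(X,Y)$ too. The $\Omega(n)$ blue points in $paa'$ are to the left of $p$, so they are non-partners in $(X,Y)$. Thus $e$ is upper and $f$ is lower in $(X,Y)$. So almost all blue non-partners in $Y$ lie in $paa'$, which is above $g$. But every edge of $p$ has an end above $g$, so $p$ has $\gtrsim N/2$ blue non-partners, a contradiction.
\end{proof}

Say that $(X,Y)$ \emph{lies on} $\Gamma$ if the triple $a,b,p(a,b)$ is on $\Gamma$ for almost all pairs. Then almost all points of $X\cup Y$ are rich. By Lemma~\ref{weights}(1), so are almost all points of any cover of size $\approx|X|+|Y|$. Note that two cubics sharing $\Omega(n^2)$ triples of edges are equal, by B\'ezout's theorem.

\begin{theorem}\label{cubic}
A tight unsplit pair with $|X|=|Y|=N$ lies on a cubic.
\end{theorem}

\begin{proof}
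Order the edges of each blocker $p$ by slope. A \emph{stray} of $p$ is a non-partner in the double wedge swept between its first and last edges. The double wedge between two upper edges consists of points above one of them, and similarly for lower edges. Since the pair is unsplit, after discarding $o(n^2)$ edges there are $o(n^2)$ strays in total.

Let $\eta\to0$ slowly. Call an edge, and its cell, \emph{sound} if for every $t$ at most $\eta t$ strays are met on the way to the $t$-th next edge of its blocker, in either direction. By the Hardy--Littlewood maximal inequality, almost all cells are sound. Moving $t$ steps from a sound cell changes $(k,j)$ by $\pm(t,-t)$, with error at most $\eta t$ in each coordinate.

Fix $\theta>0$. Since \eqref{mult} is almost an equality, we may also require that sound cells at distance at least $\theta N/2$ from the boundary of the square allow $\theta N/4$ steps each way. Choose an origin at distance at least $\theta N$ from the boundary, measure $k,j$ from it, and let
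\[\Hex(\rho):=\{(k,j):|k|,|j|,|k+j|\leq\rho\}.\]
By the maximal inequality in two dimensions, for almost every origin a proportion $1-o(1)$ of $\Hex(\rho)$ is sound, uniformly for $\rho\leq\theta N/5$. Fix such an origin.

\smallskip\emph{Step 1: bounded scales.} For fixed $\rho$ and large $n$, every cell of $\Hex(\rho+2)$ is sound. So $(k,j)$ and $(k+1,j-1)$ have the same blocker, and
\[X^+(k+1,j-1)=X^+(k,j)\cup\{a(k,j)\}=X^+(k+1,j),\]
where $a(k,j)$ is the red end. The same holds for $Y$. Thus on $\Hex(\rho)$ the triples have the form $a_k,b_j,p_{k+j}$. The six neighbours of a cell give two triples of lines meeting in nine points. By Chasles' theorem, a cubic through eight of these passes through the ninth. For two adjacent cells, nine conditions therefore put all eleven points on a cubic $\Gamma$. A cell adjacent to both brings only one new point. Continuing as in \cite{GT}, $\Gamma$ contains the triples of $\Hex(\rho)$ for every fixed $\rho$.

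\smallskip\emph{Step 2: approximate coordinates.} Let $\rho\to\infty$ with $\rho\leq\theta N/100$. In this step and the next, `almost all' is relative to $\rho$. We find partial functions $u,v,w$ on red points, blue points and blockers such that almost every cell of $\Hex(\rho)$ has
\begin{equation}\label{coords}
(u(a),v(b),w(p))=(k,j,k+j)+o(\rho),
\end{equation}
and each function takes $s+o(\rho)$ values in any subinterval of $[-\rho,\rho]$ of length $s$.

Almost every column is almost entirely sound within $\Hex(10\rho)$. Take two such columns $j$ and $j'=j-t$, with $|j|,|j'|\leq\rho$ and $t>0$. Let $s=\Theta(\rho)$, and let $f,f'$ occupy $(k,j')$ and $(k+s,j)$. Consider $a\in X^+(f)\setminus X^+(f')$ and the sound edges $e$ in column $j$ with rows from $k-t+o(\rho)$ to $k+s$. There are $t+s-o(\rho)$ of them, their blockers are distinct, and $a$ is above none of them.

Rotate $e$ about $p(e)$, increasing its slope, until it first has no more blue points strictly above it than $f$ has. This takes $t+o(\rho)$ steps. The resulting line is not comparable with $f$ on the right, and has more red points above it than $f$. So it is below $f$ on the left, and $a$ has been swept. Now $a$ has at most one edge in each column. Hence it was swept as a partner at most $t+o(\rho)$ times, and as a stray at least $s-o(\rho)$ times. These rotations meet $o(\rho^2)$ strays in all, so $|X^+(f)\setminus X^+(f')|=o(\rho)$.

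Since $s/\rho$ can be arbitrarily small, the nested sets $X^+$ in the two columns agree up to $o(\rho)$ points. Let $u(a)$ be the row of $a$ in one fixed such column, and define $v$ symmetrically. Let $w(p)$ be the coordinate sum of a sound cell of $p$ in $\Hex(\rho)$. The cells of $p$ in $\Hex(\rho)$ number $2\rho-|w(p)|+o(\rho)$, and all have sum $w(p)+o(\rho)$. This gives the stated properties.

Two points of different kinds belong to at most one triple. Counting cells, almost every two such points whose coordinates fit a cell of $\Hex(\rho)$ do belong to a triple satisfying \eqref{coords}.

\smallskip\emph{Step 3: all scales.} Call a cell \emph{bad} unless it has a triple on $\Gamma$. Let $\rho$ be the least radius at which the proportion of bad cells exceeds $10^{-5}$, or $\theta N/100$ if there is no smaller such radius. By Step~1, $\rho\to\infty$, so the proportion is at most $10^{-5}+o(1)$. Thus at most $4\cdot10^{-5}\rho$ points of each kind with coordinate in $[-\rho,\rho]$ are off $\Gamma$ or singular on it. We show that there are only $o(\rho)$.

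Take a typical blue point $b$, and let $v=v(b)$. There are at least $0.09\rho$ triples $(a,b,p)$ with $a,p\in\Gamma$ and $|u(a)+v/2|\leq\rho/20$. For each, choose $a'$ and $p'$ with
\[u(a'),\,w(p')\in u(a)+v/2+[0,\rho/100].\]
For at least $0.9(\rho/100)^2$ choices there are triples $(a',b_1,p)$, $(a',b_2,p')$ and $(a,b_3,p')$ on $\Gamma$ satisfying \eqref{coords}. This gives more than $8(\rho/100)^3$ choices altogether. But the coordinates of $b_1,b_2,b_3$ lie in fixed intervals, which allow only $(2+o(1))(\rho/100)^3$ sequences $(b_1,b_2,b_3)$. For fixed $a$, the sequence determines $a'$ and $p'$. So two different pairs $(a,p)$ give the same sequence.

The non-singular points of $\Gamma$ embed in an abelian group, its Picard group, so that the three points cut out by a line have constant sum. By the three triples above, $(b_1,b_2,b_3)$ determines $a+p$. So our two lines $ap$ have the same third intersection with $\Gamma$, and this point must be $b$.

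The three kinds of point play symmetric roles in $\Hex(\rho)$. Hence the proportion of bad cells is $o(1)$, and $\rho=\theta N/100$. Nearby origins give the same cubic, since their hexagons share $\Omega(n^2)$ triples. Letting $\theta\to0$ finishes the proof.
\end{proof}

The number of non-ordinary pairs is at most twice the number of stabbing pairs. So by considering a sequence of counterexamples we obtain the following version with constants.

\begin{corollary}\label{constants}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for $N\geq1/\eta$. Let $N$ red and $N$ blue points be separated by a line, with at most $\eta N^2$ stabbing pairs and at most $(2+\eta)N$ blockers in their convex hull. Then all but $\varepsilon N^2$ of their triples lie on a cubic.
\end{corollary}

Three concurrent lines have coordinates in which $x$, $y$ and $x+y$ are collinear. There we use the robust form of Freiman's theorem due to Shao and Xu. It is stated for integers, and transfers to reals by a Freiman isomorphism.

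\begin{theorem}[\cite{SX}]\label{freiman}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for $N\geq1/\eta$. Let $X,Y$ be sets of $N$ reals, and suppose that all but $\eta N^2$ pairs have their sum in a set of size $(2+\eta)N$. Then two arithmetic progressions of equal difference and length at most $(1+\varepsilon)N$ contain all but $\varepsilon N$ elements of $X$ and of $Y$ respectively.
\end{theorem}

\begin{corollary}\label{twolines}
Let $X$ and $Y$ be large and as in Observation~\ref{fans}(2). Let $S$ be the set of blockers in $\conv(X\cup Y)$ off their two lines, and suppose that $|S|\lesssim|X|+|Y|$. Then $(X,Y)$ lies on a union of three lines. If these are concurrent, then $X,Y,S$ differ in $o(n)$ points from arithmetic progressions of equal difference, in the coordinates above.
\end{corollary}

\begin{proof}
Say $|X|\geq|Y|$. By Observation~\ref{fans}(1), each interval of $|Y|$ points of $X$ forms a tight pair with $Y$. There are no stabbing pairs. Apply Theorems~\ref{cubic} and~\ref{freiman} to $O(1)$ such intervals covering $X$, consecutive ones overlapping in at least half their points.
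\end{proof}

\section{Vertex Connectivity with Few Collinearities}\label{sec:few}

In this section $\sigma=o(n)$. By Observation~\ref{slack} and Lemma~\ref{hull}, the loss in Lemma~\ref{key} is always $o(n)$.

\begin{lemma}\label{unbalanced}
We have $|B|\approx n$, no line contains a large subset of $A\cup B$, and almost all pairs in $A\times B$ are ordinary. Moreover, $\nu(X\cup Y)\gtrsim|X|+|Y|$ for all large $X\subseteq A$ and $Y\subseteq B$.
\end{lemma}

\begin{proof}
Suppose that $|X|\leq|Y|=O(n)$, and that each $AB$-line through some $a\in X$ has no other point of $X$ and at most $c$ points of $Y$. Give $a$ multiplicity $|Y|-|X|+1$ and take a shortest matching. As in Lemma~\ref{key}, the edges at $a$ form a star disjoint from the other edges. Each ray of the star contains a blocker, so that lemma gives
\begin{equation}\label{star}
\nu(X\cup Y)\gtrsim2|X|+(|Y|-|X|)/c.
\end{equation}

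Suppose that $Y\subseteq B$ has $(1+\gamma)n$ points, for a constant $\gamma>0$. By the Szemer\'edi--Trotter theorem \cite{SzT}, $O(n^2/c+\theta n^2)$ pairs of $A\cup Y$ lie on lines with between $c$ and $\theta n$ of its points. The $O(1/\theta)$ longer lines contain $o(n)$ red points. Take $c$ large and $\theta$ small. By Observation~\ref{slack}, for some $a\in A$ the hypothesis of \eqref{star} holds after deleting $o(n)$ red points and $\gamma n/2$ blue points. This contradicts \eqref{near}.

Thus $|B|\approx n$, and Observation~\ref{slack} applies to blue points with $\sigma+|B|-n=o(n)$ in place of $\sigma$. This gives the next two statements. For the last, take a typical point of the smaller set, delete $o(n)$ points, and use \eqref{star} with $c=1$.
\end{proof}

In particular, no cubic in this section consists of three lines, so Lemma~\ref{rigid} applies. Let $(X,Y)$ be a separated pair, let $X_0,Y_0$ be its rich points, and suppose that $Y_0$ is large. A non-rich vertex, other than the pole, is on $o(n)$ lines through two rich points. With Lemma~\ref{weights}(1) this gives, for any cover $S$:
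\begin{equation}\label{richcount}
\begin{split}
&\text{if $X_0$ is large, then $S$ has $\gtrsim|X_0|+|Y_0|$ rich points;}\\
&\text{if $X\setminus X_0$ is large, then $S$ has $\gtrsim|X\setminus X_0|+|Y_0|$ non-rich points.}
\end{split}
\end{equation}

\begin{lemma}\label{tightpair}
Every tight pair lies on a cubic.
\end{lemma}

\begin{proof}
First suppose that a line cuts a tight pair into two separated pairs, and that the upper one lies on $\Gamma$. We show that the whole pair does. Lower the point where the line meets the separating line. At first keep the number of blue points above it fixed, until only $\theta n$ red points are below. Then keep the number of red points fixed, until only $\theta n$ blue points are below. Points change sides $o(n)$ at a time, and the upper pair remains tight.

If $60\%$ of each colour in a tight pair is rich, then \eqref{richcount} and its blue analogue show that almost all its points are rich, and so are almost all points of its cover. Thus lying on $\Gamma$ persists through a bounded number of short stages of the motion. Now let $\theta\to0$.

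In any tight pair, almost all cells are occupied. So we can cut off a tight pair with equal colour classes, and then a quarter of that. The quarter lies on a cubic by Lemma~\ref{unsplit} and Theorem~\ref{cubic}. Apply the preceding argument twice.
\end{proof}

\begin{lemma}\label{global}
Almost all vertices of $G$ are rich points of one cubic.
\end{lemma}

\begin{proof}
Sweep the plane from left to right in a generic direction. For $0\leq t\leq2$, the \emph{cut at $t$} has $tn$ coloured points on its left. Pass to a subsequence along which the proportions of each colour left of each cut converge. Let $(t_0,t_1)$ be the interval of cuts with large sets of both colours on both sides. By Lemma~\ref{unbalanced} and \eqref{near}, such a cut has $\approx tn$ blockers on its left. If the interval is empty, then almost all of $A\cup B$ forms a tight pair covered by $C$, and we are done. Otherwise we first show that almost all vertices between $t_0$ and $t_1$ are rich.

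\emph{Case (i)} Almost all coloured points between $t_0$ and $t_1$ have one colour, say blue. Then almost all those before $t_0$ are red. For $t_0<t<t_1$, almost all coloured points left of $t$ form a tight pair, covered by the blockers left of $t$. Apply Lemma~\ref{tightpair}.

\emph{Case (ii)} Some closed interval $I\subset(t_0,t_1)$ contains large sets of both colours. Take any such $I$, with $x$ red and $y$ blue points. For a vertex $q$ in $I$, let $u(q),v(q),w(q)$ count the red points, blue points and blockers of $I$ to its left. Then $w(q)\approx u(q)+v(q)$. Since $p=p(a,b)$ is between $a$ and $b$,
\begin{equation}\label{between}
|w(p)-w(a)|+|w(p)-w(b)|\approx|v(a)-v(b)|+|u(a)-u(b)|.
\end{equation}
For a typical $a$, almost all the blockers $p(a,b)$ are distinct, with $v(a)$ of them on its left and $y-v(a)$ on its right. So
\[\sum_b|w(p)-w(a)|\geq\sum_b|v(a)-v(b)|-o(n^2).\]
The analogous inequality holds for a typical $b$. Summing \eqref{between} shows that both are almost always equalities, up to $o(n^2)$. Hence the ranks $w(p(a,b))$ almost fill $u(a)+[0,y]$ for typical $a$, and $v(b)+[0,x]$ for typical $b$.

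For a random pair write $U=u(a)$, $V=v(b)$ and $W=w(p)$. Then $(U,W)/n$ and $(V,W)/n$ have the same limiting laws as $(U,U+V)/n$ and $(V,U+V)/n$. Expanding the square gives $\mathbb E(W-U-V)^2=o(n^2)$.

So any intervals $X$ and $Y$ of red and blue ranks are covered by an interval of $|X|+|Y|$ blocker ranks. Choose them large and on opposite sides of a cut. By Lemma~\ref{tightpair}, almost all points in the three intervals are rich. Now lengthen $X$ by at most $|Y|/2$. A typical new red point has $\gtrsim|Y|/2$ edges to $Y$ whose blockers are in the old interval, so it is rich by Lemma~\ref{rigid}. A typical new blocker is on $\Omega(n)$ edges of the enlarged pair, so it is rich too. Lengthen $Y$ in the same way. A bounded number of steps exhausts $I$.

\smallskip
It remains to treat the two ends, and by symmetry we consider the left one. Say almost all coloured points before $t_0$ are red. Let $X$ be these red points, and let $X_0$ be the rich ones. For small $\theta>0$ there is a large set of rich blue points before $t_0+\theta$. The fan from a typical one to $X_0$ gives $\gtrsim|X_0|$ rich blockers before that cut. So for $t<t_1$, there are $\lesssim|X\setminus X_0|+\theta n$ non-rich blockers left of $t$. Fix $t$ and let $\theta\to0$. Applying \eqref{richcount} to $X$ and the blue points between $t_0$ and $t$ gives $|X\setminus X_0|=o(n)$. Hence almost all these blockers are rich as well.
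\end{proof}

\begin{proposition}\label{few}
If $\sigma=o(n)$, then almost all vertices lie on a cubic, and \eqref{goal} holds for large $n$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the cubic of Lemma~\ref{global}. Suppose that it is irreducible. Every coloured point, without exception, lies on $\Omega(n)$ lines through rich points of the other colour. Almost all these lines contain a rich blocker. So $A\cup B\subseteq\Gamma$ by Lemma~\ref{rigid}, and $|C|\geq2n-1$ by Theorem~\ref{old}.

Otherwise $\Gamma$ consists of an irreducible conic and a line $L$, and almost all coloured points are on the conic. The proof of Lemma~\ref{unbalanced} finds $\gtrsim2n$ blockers on chords of the conic. So almost all blockers are on $L$. Hence $L$ separates almost all red points from almost all blue points. A coloured point not strictly on the side of its own colour would have $\Omega(n)$ disjoint open segments to the other colour missing $L$, which is impossible. Thus $L$ separates $A$ from $B$, and Theorem~\ref{separable} applies.
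\end{proof}

\section{Vertex Connectivity with Many Collinearities}\label{sec:many}

When $\sigma=\Omega(n)$ we will show that $A\cup B$ lies on two lines. Given $K\subseteq A\cup B$ and a line $l_i$, let $R_i$ and $B_i$ be the red and blue points of $K$ on it, with sizes $r_i$ and $b_i$. Call a set $K$ of size $O(n)$ \emph{taut} if it is supported from above and below by distinct heavy horizontal lines $l_1$ and $l_2$, the sets $K\setminus l_1$ and $K\setminus l_2$ are balanced up to $o(n)$ points, $r_1\lesssim r_2$, and
\[\nu(K)\lesssim\tfrac12\bigl(|K\setminus l_1|+|K\setminus l_2|\bigr).\]
Then $b_1-r_1\approx b_2-r_2$, so the definition is symmetric in the colours. With $K':=K\setminus l_1$, the last condition reads
\begin{equation}\label{taut}
\nu(K)\lesssim|K'|+r_1-r_2.
\end{equation}
By Lemma~\ref{three}, every heavy line of $K$ is horizontal. Vertices outside $\conv K$ are ignored below.

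\begin{lemma}\label{nextline}
If $K$ is taut, then some heavy line other than $l_1$ has only $o(n)$ points of $K'$ above it.
\end{lemma}

\begin{proof}
Suppose not, and assume $m:=r_1\leq b_1$. The only heavy side of $K'$ is $l_2$. Let $D$ be the set of blockers in $\conv K\setminus\conv K'$. By Lemmas~\ref{key} and~\ref{hull} and \eqref{taut}, we have $|D|\lesssim m$.

\smallskip\emph{Step 1: caps.} By our supposition we can choose $j=\Omega(n)$, with $j/n$ as small as we please, such that the $j$-th and $(j+1)$-th highest points of $K'$ are not on a common heavy line. A \emph{cap} is a closed half-plane $H$ meeting $l_1$, together with a set $Z$ of $j$ points. Here $Z$ consists of the points of $K'$ interior to $H$ and one or more consecutive points of $K'$ on its boundary. Let $Q$ consist of $Z$ and the points of $K\cap l_1$ interior to $H$. Say that $Q\cap l_1$ has $r$ red and $b$ blue points, and that $Z$ has $\xi$ red points. We claim that
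\begin{equation}\label{cap}
\nu(Q)\lesssim\max\{r+j+\xi,\ 2j\}.
\end{equation}

After deleting $o(n)$ points, $K\setminus Q$ has only one colour on the boundary of $H$. So its red--blue segments miss $O:=\conv Q$. Put $r'=r_1-r$ and $b'=b_1-b$. The numbers of red and blue points in $K\setminus Q$ are
\[\alpha\approx\tfrac12|K'|+r'-\xi,\qquad\beta\approx\tfrac12|K'|+b'-(j-\xi).\]
Balance this set by deleting points, taking them from $l_2$ as long as possible, and apply Lemmas~\ref{key} and~\ref{hull}. If $\alpha\leq\beta$, there are $\gtrsim2\alpha-r'-r_2$ blockers outside $O$. If $\alpha>\beta$, there are $\gtrsim2\beta-b'-(r_2-\alpha+\beta)$, or $\gtrsim2\beta-b'$ when the red points of $l_2$ run out. By \eqref{taut}, these give $\nu(Q)\lesssim r+2\xi$, $r+j$ and $2j$ respectively. This proves \eqref{cap}.

The same holds with the colours exchanged, so $\nu(Q)\leq\min\{r,b\}+3j$. Consider fans from $Z$ to $Q\cap l_1$. One of them, from a point of tangency, lies outside $\conv K'$. Hence:
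\begin{itemize}
\item[(a)] if $Z$ has a blue point then $r\leq b+3j$, and if it has a red point then $b\leq r+3j$;
\item[(b)] all but $3j$ blockers in $\conv Q$ belong to $D$.
\end{itemize}

\smallskip\emph{Step 2: caps with both colours.} The \emph{surplus} of a set is its number of red points minus its number of blue points. Suppose that no initial or final interval of $K\cap l_1$ has surplus $\Omega(n)$. For $z\in l_1$, take the two outer fans determined by the tangents from $z$ to $K'$. They contain $\gtrsim m$ points of $D$, so only $o(n)$ lie in the cone from $z$ over $K'$. Take the horizontal cap with $j<m/10$. By (b), the fans from the majority colour of $Z$ to $K\cap l_1$ have at least $\frac j2(m-3j)$ segments meeting $D$. At most $j^2$ of these are collinear with another, and there are only $o(n^2)$ others. This is a contradiction.

So, after a reflection, the points left of some $z\in l_1\setminus K$ have surplus $h=\Omega(n)$. Now take $j/h$ to be a sufficiently small constant. Choose $z_0$ and $z_1$ in the nearest gaps of $K\cap l_1$ to the left and right of $z$ at which this surplus equals $3j$. The set $T$ of points of $K$ between them has $t\geq h-3j$ points of each colour. By (a), if $z\in H$ and $Z$ has both colours, then $T\subseteq Q$.

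Turn the direction of $H$, starting with the cap bounded by a line through $z$ and lying to its right, passing the horizontal cap, and ending with the corresponding cap on the left. Throughout, $z\in H$. Sliding along the boundary in case of ties, we change $Z$ one point at a time. By (a), $Z$ is blue at the start and red at the end. Thus there are caps with $T\subseteq Q$ and with $\xi=1$, $\lfloor j/2\rfloor$ and $j-1$.

Call a point \emph{exposed} if it is in $Z$ for some cap with $T\subseteq Q$. A highest point of $K'$ is exposed.

\smallskip\emph{Step 3: exposed points use the same blockers.} Let $q,q'$ be exposed and let $T'$ be an interval of $T$. Suppose that $q,q'$ have the same colour or that $T'=T$. Their fans to $T'$ then have the same size $t'$. We claim that their sets of chosen blockers differ in $O(j)$ points.

By (b), each set has at least $t'-3j$ points in $D\cap\conv(T'\cup\{q,q'\})$. Outside this polygon, the outer fans determined by $z_0$, $z_1$ and $K'$ contain at least $m-t-3j$ points of $D$. The outer fans from $\{q,q'\}$ to $T\setminus T'$ contain at least $t-t'-6j$ more. So the polygon has at most $t'+10j$ points of $D$, which proves the claim.

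\smallskip\emph{Step 4: the cubics.} Take the cap with $Z=Y\cup\{x\}$, where only $x$ is red. Let $R$ be the red part of $Q\cap l_1$. By \eqref{cap}, $\nu(Q)\lesssim r+j$. By Observation~\ref{fans}(1), $\nu(X'\cup Y)\lesssim2j$ for each interval $X'$ of $|Y|$ points of $R$.

Divide the red points of $T$ into blocks of $cj$ consecutive points, where $c$ is a large constant chosen before $j/h$. A line through two points of $Y$ meets the hull of at most one block. So, for any prescribed $\eta$, $99\%$ of the blocks have at most $\eta j^2$ stabbing pairs with $Y$. In each such block apply Corollary~\ref{constants} to overlapping intervals. We obtain a cubic $\Gamma\supset l_1$ containing all but an arbitrarily small proportion of the triples between the block and $Y$.

For some $y\in Y\cap\Gamma$, $99\%$ of the segments from $y$ to the block have a rich red end and a rich blocker. By Step~3, for every exposed blue point $q$, $95\%$ of the segments from $q$ to the block have a rich red end and one of these blockers. So if $\Gamma$ is not concurrent, every exposed blue point other than the pole is rich. The cap with $\xi=j-1$ gives a second family of cubics, with the same properties for exposed red points.

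Suppose that one of these cubics, say in the first family, contains an irreducible conic. That conic contains all but at most one point of $Y$, so the whole first family equals $\Gamma$. By Step~3 with $T'=T$, the conic shares a large set of blockers with one of the $O(1)$ cubics in the second family, which therefore equals $\Gamma$ too. So all exposed points, except perhaps the pole, are rich points of the conic. The cap with $\xi=\lfloor j/2\rfloor$ now gives $\Omega(n^2)$ red--blue chords, and their blockers are off $\Gamma$. By Lemma~\ref{rigid} each blocker other than the pole is on $o(n)$ of these chords, a contradiction.

\smallskip\emph{Step 5: three lines.} Thus $\Gamma=l_1\cup L\cup l_Y$, where $y\in l_Y$ and the blockers considered above lie on $L$. Every exposed blue point $q$ has segments crossing $L$, so $q\notin L$. If $\Gamma$ is not concurrent, it follows that $q\in l_Y$.

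If $\Gamma$ is concurrent, then most of $Y$ is on $l_Y$. By Theorem~\ref{freiman}, the block differs in less than $1\%$ of its points from an arithmetic progression. Send $l_1$ to infinity, so that $L$ and $l_Y$ are parallel. Projecting $l_1\to L$ from $q$ and back from $y$ is an affine map. Its ratio is the quotient of the distances of $q$ and $y$ from $L$, and these points are on the same side of $L$. Both the map and its inverse send two consecutive terms of the progression to terms of the progression. So the ratio is $1$, and again $q\in l_Y$.

Next we show that $x\in l_Y$. If $R$ had points on both sides of $l_Y$, then Observation~\ref{fans}(2) would give $\nu(Q)\gtrsim r+2j$. So Corollary~\ref{twolines} applies to $R\setminus l_Y$ and $Y$, and almost all blockers in $\conv Q$ are rich points of $L$. Suppose that $x\notin l_Y$. Then almost every segment from $x$ to $Y$ crosses $L$ at such a blocker. If $\Gamma$ is not concurrent, this contradicts Lemma~\ref{rigid}. Otherwise, with $l_1$ at infinity, $Y$ and these blockers are almost progressions of equal spacing on parallel lines. Projection from $x$ maps almost all of the first into the second, and strictly contracts distances. This is impossible.

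Symmetrically, all exposed red points lie on a line $l_X$ that contains an exposed blue point. So $l_X$ and $l_Y$ have two common points and are equal. This line is heavy, hence horizontal, and it contains a highest point of $K'$. This is the final contradiction.
\end{proof}

\begin{lemma}\label{rows}
If $K$ is taut, then the horizontal line $l_3$ through a highest point of $K'$ is heavy, $r_1\approx b_1$, $r_3\approx b_3$, and $\nu(K')\lesssim|K'|-r_3-r_2$. In $\conv K$ there are $o(n)$ blockers on $l_1$, and $\approx r_1+r_3$ strictly between $l_1$ and $l_3$. Almost all of the latter lie on one line.
\end{lemma}

\begin{proof}
Assume $r_1\leq b_1$, and let $l_3$ be the line given by Lemma~\ref{nextline}. At least $\max\{r_1+b_3,b_1+r_3\}-1$ blockers lie strictly between $l_1$ and $l_3$. By Lemmas~\ref{key} and~\ref{hull}, $\gtrsim|K'|-\min\{r_3,b_3\}-r_2$ lie on or below $l_3$; this is trivial if $l_3=l_2$. Comparing with \eqref{taut} gives all the counts. By Corollary~\ref{twolines}, almost all blockers between the two lines lie on a line $L$.

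It remains to exclude a point $q\in K'$ above $l_3$. Almost every segment in its fans to $K\cap l_1$ and $K\cap l_3$ would cross $L$ at a rich blocker. If $L$ is horizontal, one fan misses it. Otherwise the fan to $R_1$ or to $B_3$ contradicts Lemma~\ref{rigid}.
\end{proof}

\begin{proposition}\label{many}
If $\sigma=\Omega(n)$, then for large $n$ the set $A\cup B$ lies on two lines, almost all of $C$ lies on a third, and \eqref{goal} holds.
\end{proposition}

\begin{proof}
Let $B'$ be any set of $n$ blue points. By \eqref{near} and Lemma~\ref{key}, the sides of $A\cup B'$ have total weight $\gtrsim2\sigma$. By Observation~\ref{slack} and Lemma~\ref{hull}, there are exactly two heavy sides $l_1,l_2$. Each has weight $\approx\sigma$ and $\approx\sigma$ red points. Exchanging one point of $B'$ cannot change these lines, since the common part has at most two heavy sides. So they support $A\cup B$.

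The degree of a blue point on $l_i$ gives $|B\setminus l_i|\gtrsim n-\sigma$. If the difference were $\Omega(n)$, we could choose $B'$ with both lines heavy but with only $\sigma-\Omega(n)$ points on $l_i$, contrary to the above. So $|B\setminus l_i|\approx|A\setminus l_i|\approx n-\sigma$. Let $K$ be $A\cup B$ without the point $l_1\cap l_2$. Make the two lines horizontal by a projective map that preserves betweenness in $\conv K$. By \eqref{near}, $K$ is taut.

Let $l_3$ be as in Lemma~\ref{rows}. If $l_3=l_2$, then $A\cup B\subseteq l_1\cup l_2$, so $n\leq2\sigma+2$. By Theorem~\ref{old}, $|C|\geq n+1\geq2n-2\sigma-1$. Also $|C|\lesssim r_1+r_2$, so almost all blockers lie on one line, as required.

Suppose that $l_3\neq l_2$. Since $r_3\leq\sigma+1$, the set $K'$ is taut, and Lemma~\ref{rows} gives the next heavy line $l_4$, possibly $l_2$. It also shows that $l_3$ has $o(n)$ blockers in $\conv K'$. The counts in the two applications add up to the bound \eqref{taut}. So, apart from $o(n)$, the blockers strictly between $l_1$ and $l_4$ form two sets. One is a set $S$ of size $\approx r_1+r_3$ on a line $L$, above $l_3$. The other is a set $S'$ of size $\approx r_3+r_4$ on a line $L'$, below $l_3$.

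Let $E$ and $E'$ be the sets of pairs in $R_1\times B_4$ whose segments meet $S$ and $S'$ respectively. Almost every pair is in $E\cup E'$. Each point of $R_1$ already fails to see $\approx\sigma$ red points on $l_1$, and each pair in $E\cap E'$ hides a further blocker from its red end. So $|E\cap E'|=o(n^2)$.

If $|E|=\Omega(n^2)$, then $L$ is horizontal by Lemma~\ref{rigid}. By Corollary~\ref{twolines}, we can scale the abscissae on $l_1$, $l_3$ and $L$ so that $x_1$, $x_3$ and $x_1+x_3$ are collinear, and $R_1,B_1,R_3,B_3,S$ are almost progressions of difference $1$. Likewise, if $|E'|=\Omega(n^2)$ then $L'$ is horizontal with coordinate $x_3+x_4$, and $R_3,B_3,R_4,B_4,S'$ are almost progressions of difference $1$. The segment from $x_1$ to $x_4$ meets $l_3$ at $x_3=\alpha x_1+\beta x_4$, where $\alpha,\beta>0$.

If $E$ contains almost all pairs, then $1+\alpha$ is an integer, at least $2$, and almost all the values $\beta x_4$ are congruent modulo $1$. So the progression $S$ has length $\gtrsim2r_1+r_4$. This is impossible since $r_3\lesssim r_1$. If $E'$ contains almost all pairs, then similarly $S'$ has length $\gtrsim r_1+2r_4$, which is also impossible.

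So both sets have size $\Omega(n^2)$. Identify $R_1\times B_4$, up to $o(n^2)$ pairs, with the integer points of a rectangle. Each of $E,E'$ is then almost the intersection of the rectangle with a strip and with a coset of
\[\Lambda:=\{(s,t)\in\mathbb Z^2:\alpha s+\beta t\in\mathbb Z\}.\]
The strips have width $O(n)$ in the forms $x_1+x_3$ and $x_3+x_4$. Hence $\alpha$, $\beta$ and the index of $\Lambda$ are bounded, and we may take them to be constant. The strips are not parallel, so they cannot almost partition the rectangle. Thus the index is not $1$. It must be $2$, and both strips contain almost the whole rectangle.

At the corner where $x_1$ and $x_4$ are least, this says that $x_3$ is, up to $o(n)$, at least the first term of both progressions $B_3$ and $R_3$. At the opposite corner it is at most the last term of both. The two values of $x_3$ differ by $\Omega(n)$. So the colours alternate $\Omega(n)$ times along $l_3$, which requires $\Omega(n)$ blockers on $l_3$, a contradiction.
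\end{proof}

\section{Vertex Connectivity}

\begin{theorem}\label{main}
There is a constant $\delta_0$ such that every visibility graph with minimum degree $\delta\geq\delta_0$ has vertex-connectivity at least $\frac{2\delta+1}{3}$.
\end{theorem}

\begin{theorem}\label{stability}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds. If a visibility graph has minimum degree $\delta\geq1/\eta$ and vertex-connectivity at most $(\frac23+\eta)\delta$, then all but $\varepsilon\delta$ of its vertices lie on a cubic curve.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{stability}]
If either fails, there is a sequence of counterexamples with $\delta\to\infty$ and $\kappa\leq(\frac23+o(1))\delta$. These graphs are not complete, so they have cuts as in Section~\ref{sec:heavy}, with $n<|C|<\delta$. On a subsequence, $\sigma=o(n)$ or $\sigma=\Omega(n)$. Proposition~\ref{few} or Proposition~\ref{many} gives a contradiction.
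\end{proof}

\end{document}
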